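\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1. #2.}}

\title{Gaussian Fluctuations of Supergradients of the Fr\'echet Function
under a Sharp Tail Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

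\begin{document}
\maketitle

\begin{abstract}
We prove an asymptotic linear representation and a central limit theorem for
the supergradients of the population Fr\'echet function at a sample Fr\'echet
mean. On a complete connected Riemannian manifold, nothing is assumed about
the smoothness of this function, its growth near the mean, or the mass near
cut loci. This removes the $C^{1,\alpha}$ hypothesis from a recent theorem of
Nakabayashi. We also replace the $(2+\eta)$-moment in that theorem by an
integral condition of Salem--Zygmund type, and we show that the condition is
sharp. Every square-integrable tail that violates it dominates the tail of a
law on a complete four-manifold for which the rescaled supergradients
diverge. In particular, a finite second moment is not enough. The
representation extends to nonunique population means. On compact manifolds we
obtain a sub-Gaussian bound at the scale $n^{-1/2}$ that is uniform over all
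laws and sample sizes.
\end{abstract}

\section{Introduction}

The Fr\'echet means of a random point $X$ in a metric space are the
minimizers of $F(p)=\frac12\E[d(p,X)^2]$ \cite{Frechet}. They are estimated
by minimizing the corresponding average over a sample. Ziezold
\cite{Ziezold} and Bhattacharya and Patrangenaru \cite{BP03} proved that this
procedure is consistent in great generality. Limit laws on manifolds are more
delicate, because the squared distance is singular along the cut locus. The
central limit theorems of \cite{BP05,BL17} require that there be little or no
mass near the cut locus of the mean. Hotz, Le, and Wood \cite{HLW} allowed a
continuous density there, under additional volume and integrability
conditions, which Qiu, Yao, and Yu \cite{QYY} recently showed to be automatic
on closed manifolds. Pal \cite{Pal} derived the limit theorem of \cite{HLW}
from the general theory of M-estimators and extended it to local means.

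These limit theorems need a nonsingular Hessian of $F$ at the mean. Without
one, the sample mean can converge slowly and have a non-Gaussian limit. This
phenomenon, called smeariness, was found on the circle by Hotz and Huckemann
\cite{HH15} and on spheres by Eltzner and Huckemann \cite{EH19}. Hundrieser,
Eltzner, and Huckemann \cite{HEH} showed that no estimator is uniformly
accurate near laws with several means.

Nakabayashi \cite{Nak} discovered that the \emph{gradient} of $F$ at the
sample mean is unaffected by smeariness. Suppose that $X$ takes values in a
complete connected manifold and has a unique mean $\mu$. Let $f$ and $x_n$ be
the Fr\'echet function and the sample mean in normal coordinates at $\mu$. If
$\E[d(\mu,X)^{2+\eta}]<\infty$ for some $\eta>0$ and $f$ is $C^{1,\alpha}$
near $0$, then
\begin{equation}\label{eq:intro}
\sqrt n\,\nabla f(x_n)=\frac1{\sqrt n}\sum_{i=1}^n\log_\mu(X_i)+o_\Pb(1).
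\end{equation}
The main theorem of \cite{Nak} is a version of \eqref{eq:intro} for metric
spaces whose squared distances are semiconcave or semiconvex in a chart.
Classical, smeary, and anisotropic limit laws all follow by inverting the
gradient.

The smoothness hypothesis is a real restriction. Lytchak and Huckemann
\cite{LH} showed that every compact manifold carries a law whose Fr\'echet
function is not $C^1$ on any open set. There are also reasons to doubt that
the hypothesis can be dropped. Tian and Royset \cite{TR} showed that
subdifferentials of random convex Lipschitz functions on $\R^2$ can violate
even the uniform law of large numbers, and a change of sign gives concave
examples. Areces, Duchi, and Sommers \cite{ADS} gave convex losses with
empirical minimizers at which the population gradient does not tend to zero.
For which laws, then, does \eqref{eq:intro} hold?

We show that on manifolds a condition on the tail suffices, and we find the
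exact condition. Suppose that, for some point $o$,
\begin{equation}\label{eq:intro-tail}
\int_e^\infty
\frac{\E\bigl[d(o,X)^2\one_{\{d(o,X)>t\}}\bigr]^{1/2}}{t\sqrt{\log t}}\,dt
<\infty .
\end{equation}
Then \eqref{eq:intro} holds with $\nabla f(x_n)$ replaced by any
supergradient of $f$ at $x_n$. In particular, it holds for every law with a
unique mean on a compact manifold. Theorem~\ref{thm:main} proves this in the
metric framework of \cite{Nak} and contains the main theorem of that paper.
In the semiconvex case, where smoothness cannot simply be omitted, it weakens
the moment assumption. Theorem~\ref{thm:manifold} removes uniqueness of the
mean as well. Theorem~\ref{thm:compact} bounds the supergradients at the
scale $n^{-1/2}$ on a compact manifold, with constants independent of the
law. The lower bound of \cite{HEH} therefore has no counterpart for the
gradient.

Theorem~\ref{thm:sharp} shows that \eqref{eq:intro-tail} cannot be weakened.
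Given any square-integrable tail for which the integral diverges, we
construct a complete four-manifold and a law with no heavier tail for which
the left side of \eqref{eq:intro} tends to infinity in probability. We do not
know whether such examples exist in dimensions two and three. The integral in
\eqref{eq:intro-tail} has the form of the Salem--Zygmund condition for
continuity of random Fourier series \cite{SZ,Marcus}, and the example makes
the sample mean nearly maximize such a series.

Like \cite{Nak}, we use optimality of $x_n$ to trap the gradient between two
empirical processes, and we build brackets from difference quotients of
convex functions. The width of such a bracket is a second difference of $f$,
which is where \cite{Nak} uses H\"older continuity. Two observations replace
that hypothesis. First, if $f(x)\le\min f+s^2$, the second difference of $f$
at $x$ with step $s$ is at least $-2s^2$. Since
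$f(x_n)-\min f=O_\Pb(n^{-1/2})$, this gives good brackets on the set where
$x_n$ can lie, at all scales well above $n^{-1/4}$. Second, the trapping
argument needs only difference quotients with step of order $1/n$.
Discretizing these costs a power of $n$, which is harmless at the remaining
scales.

Section~\ref{sec:framework} contains the assumptions and the main statements.
Section~\ref{sec:quotients} constructs the brackets and traps the
supergradients, and Section~\ref{sec:equi} completes the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:scaling} passes to limit laws for
the sample mean, and Section~\ref{sec:manifolds} treats Riemannian manifolds.
Section~\ref{sec:examples} gives a nowhere smooth example with an anisotropic
limit and proves Theorem~\ref{thm:sharp}.

\section{Framework and main results}\label{sec:framework}

Let $X,X_1,X_2,\dots$ be independent random points with a common Borel law
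$P$ on a metric space $(Q,d)$, and suppose that $\E[d(o,X)^2]<\infty$ for
some $o\in Q$. Population and sample Fr\'echet means are the minimizers of
\[
F(p)\coloneqq\frac12\E[d(p,X)^2]
\qquad\text{and}\qquad
F_n(p)\coloneqq\frac1{2n}\sum_{i=1}^nd(p,X_i)^2 .
\]
We write $Ph=\E[h(X)]$, $P_nh=n^{-1}\sum_ih(X_i)$, and
$\G_n=\sqrt n(P_n-P)$. Euclidean norms and open balls are denoted by
$|\cdot|$ and $B_r(x)$. For quantities that might not be measurable, we use
outer probability $\Pb^*$ and outer expectation $\E^*$, also in the symbols
$o_\Pb$ and $O_\Pb$.

For a nonnegative random variable $Y$, put
\[
\tau_Y(t)\coloneqq\E\bigl[Y^2\one_{\{Y>t\}}\bigr],
\qquad
J(Y)\coloneqq\int_e^\infty\frac{\sqrt{\tau_Y(t)}}{t\sqrt{\log t}}\,dt .
\]
Since $\tau_Y$ is nonincreasing, splitting the integral at the points
$\exp(2^l)$ gives
\begin{equation}\label{eq:series}
J(Y)<\infty
\quad\Longleftrightarrow\quad
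\sum_{l\ge0}2^{l/2}\sqrt{\tau_Y(\exp(2^l))}<\infty .
\end{equation}

Our assumptions are as follows.
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=*]
\item \textbf{Consistency.} There is exactly one population mean $\mu$, and
$\mu_n$ are measurable sample means with $d(\mu_n,\mu)\to0$ in probability.

\item \textbf{A chart at the mean.} A homeomorphism $\phi$ maps an open
neighborhood of $\mu$ onto $B_r(0)\subset\R^m$, and $\phi(\mu)=0$. We write
\[
\rho_q(x)\coloneqq\tfrac12d(\phi^{-1}(x),q)^2,\qquad
f\coloneqq F\circ\phi^{-1},\qquad f_n\coloneqq F_n\circ\phi^{-1}.
\]

\item \textbf{Semiconcavity or semiconvexity with a tail bound.} There are a
sign $\sigma\in\{-1,1\}$ and Borel functions $c,L\colon Q\to[0,\infty)$ with
\[
Pc<\infty,\qquad J(L(X))<\infty,
\]
such that on $B_r(0)$ each $\rho_q$ is $L(q)$-Lipschitz and each
$\psi_q\coloneqq\frac{c(q)}2|\cdot|^2-\sigma\rho_q$ is convex.

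\item \textbf{Regularity in the semiconvex case only.} If $\sigma=-1$, then
$f\in C^{1,\alpha}(B_r(0))$ for some $\alpha\in(0,1]$. If $\sigma=1$, nothing
is required, and we set $\alpha=1$.
\end{enumerate}

\begin{remark}\label{rem:assumptions}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The assumptions of \cite{Nak} differ in two places. They require
$f\in C^{1,\alpha}$ for both signs, and they require
$\E[L(X)^{2+\eta}]<\infty$. Riemannian manifolds fall under $\sigma=1$.

\item If $\E[Y^2\log^{1+\eps}(2+Y)]<\infty$ for some $\eps>0$, then
$\tau_Y(t)=O(\log^{-1-\eps}t)$ and $J(Y)<\infty$. In turn, $J(Y)<\infty$
implies $\E[Y^2]<\infty$. If $\Pb(Y=\exp(2^l))$ is proportional to
$l^{-2}2^{-l}\exp(-2^{l+1})$ for $l\ge1$, then $\E[Y^2\log Y]<\infty$ but
$J(Y)=\infty$.

\item If $0\le Y'\le C(1+Y)$, then $\tau_{Y'}(t)\le4C^2\tau_Y(\sqrt t)$ for
large $t$. Thus $J(Y)<\infty$ implies $J(Y')<\infty$.

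\item Assumption \textup{(A4)} cannot be omitted when $\sigma=-1$. For the
metric $|a-b|^{1/2}$ on $\R$ and $P=\delta_0$, the function
$\rho_X(x)=|x|/2$ is not even differentiable at the mean.
\end{enumerate}
\end{remark}

A \emph{supergradient} of $f$ at $x$ is a vector $g$ with
\[
f(y)\le f(x)+\langle g,y-x\rangle+o(|y-x|)\qquad(y\to x).
\]
The set of supergradients is denoted by $\partial f(x)$. It equals
$\{\nabla f(x)\}$ wherever $f$ is differentiable. If $\sigma=1$, then
$f-\frac{Pc}2|\cdot|^2$ is concave. Hence $\partial f(x)$ is never empty, and
the error term can be replaced by $\frac{Pc}2|y-x|^2$. On a Riemannian
manifold the same definition, read in any smooth chart, gives a set of
covectors. We identify it with a set $\partial F(p)\subset T_pM$.

Let $x_n=\phi(\mu_n)$ if $\mu_n\in\phi^{-1}(B_{r/3}(0))$, and let $x_n=0$
otherwise. The first case has probability tending to one, and $x_n\to0$ in
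probability. Our main result is the following.

\begin{theorem}\label{thm:main}
Under \textup{(A1)--(A4)}, the gradient $\nabla\rho_X(0)$ exists almost
surely and is centered and square integrable. Moreover,
\begin{equation}\label{eq:main}
\sup_{g\in\partial f(x_n)}
\Bigl|\sqrt n\,g+\frac1{\sqrt n}\sum_{i=1}^n\nabla\rho_{X_i}(0)\Bigr|
=o_\Pb(1).
\end{equation}
Hence every measurable choice $g_n\in\partial f(x_n)$ satisfies
\[
\sqrt n\,g_n\xrightarrow{d}\zeta\sim\mathcal N(0,\Sigma),
\qquad \Sigma\coloneqq\operatorname{Cov}(\nabla\rho_X(0)).
\]
\end{theorem}

On a complete manifold one can take $L(q)=C(1+d(o,q))$, so the tail bound in
(A3) reduces to $J(d(o,X))<\infty$. The next theorem shows that this is the
exact requirement, even for tightness.

\begin{theorem}\label{thm:sharp}
Let $Y\ge0$ satisfy $\E[Y^2]<\infty$ and $J(Y)=\infty$. There are a complete
connected smooth Riemannian four-manifold $M$, a point $o\in M$, and a random
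point $X$ of $M$ with a unique Fr\'echet mean, such that
\[
\Pb(d(o,X)>t)\le\Pb(Y>t),\qquad t\ge0,
\]
and every measurable sequence of sample means satisfies
\[
\sqrt n\inf_{g\in\partial F(\mu_n)}|g|\longrightarrow\infty
\qquad\text{in probability.}
\]
\end{theorem}

Taking products with Euclidean spaces gives examples in all higher
dimensions. Finally, Theorem~\ref{thm:main} extends the gradient scaling
theorem of \cite{Nak} to nonsmooth Fr\'echet functions.

\begin{corollary}\label{cor:scaling}
Assume \textup{(A1)--(A4)}, and let $G(x)\in\partial f(x)$ be a Borel
selection, for instance the element of least norm. Let $A_n$ be invertible
matrices with $\|A_n^{-1}\|\to0$. If the maps
$\Lambda_n(y)\coloneqq\sqrt n\,G(A_n^{-1}y)$ converge locally uniformly to a
homeomorphism $\Lambda$ of $\R^m$, then
$A_nx_n\xrightarrow{d}\Lambda^{-1}(\zeta)$.
\end{corollary}

\section{Difference quotients and the empirical process}\label{sec:quotients}

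Until the proof of Theorem~\ref{thm:main} at the end of
Section~\ref{sec:equi}, we work in an arbitrary chart onto $B_r(0)$ in which
(A3) and (A4) hold. We make no assumption on the minimizers of $f$. This
generality is needed in Section~\ref{sec:manifolds}. Set
\[
V\coloneqq B_{r/3}(0),\quad s_0\coloneqq\min\{1,r/3\},\quad
f_*\coloneqq\inf_{B_r(0)}f,\quad
V_\delta\coloneqq\{x\in V\mid f(x)\le f_*+\delta^2\}.
\]
For $x\in V$, $0<|t|\le s_0$, and a coordinate vector $e_j$, define
\[
T^t_{x,j}(q)\coloneqq\frac{\rho_q(x+te_j)-\rho_q(x)}t .
\]
By convexity of $\psi_q$, these quotients have one-sided limits
$T^{0+}_{x,j}(q)$ and $T^{0-}_{x,j}(q)$. All these functions of $q$ are Borel
and bounded in absolute value by $L$. Moreover,
\begin{equation}\label{eq:lip}
|T^t_{x,j}-T^t_{a,j}|\le\frac{2L|x-a|}{|t|},
\qquad x,a\in V,\quad 0<|t|\le s_0 .
\end{equation}
A \emph{$w$-bracket} is a set $\{h\mid\ell\le h\le u\}$, where $\ell$ and $u$
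are Borel functions with $-L\le\ell\le u\le L$ and $P(u-\ell)\le w$.

The brackets in the next lemma are modeled on those of \cite{Nak}. Their
width is controlled by the choice of the center $a$ in a sublevel set.

\begin{lemma}\label{lem:bracket}
There is a constant $C_1$ with the following property. Let $0<s\le s_0$,
$a\in V_s$, and $1\le j\le m$. Then a single $C_1s^\alpha$-bracket contains
all functions $T^t_{x,j}$ with $x\in V$, $|x-a|\le s^2$, and either
$0<|t|\le s$ or $t=0\pm$.
\end{lemma}

\begin{proof}
The difference quotient of $\psi_q$ at $x$ with increment $te_j$ equals
$c(q)(\langle x,e_j\rangle+t/2)-\sigma T^t_{x,j}(q)$, and it is nondecreasing
in $t$. Therefore
\[
\sigma T^s_{x,j}-cs\le\sigma T^t_{x,j}\le\sigma T^{-s}_{x,j}+cs .
\]
By \eqref{eq:lip},
\[
\sigma T^s_{a,j}-(c+2L)s\le\sigma T^t_{x,j}\le\sigma T^{-s}_{a,j}+(c+2L)s .
\]
The outer terms do not depend on $x$ or $t$, and their expected difference is
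\[
\sigma\,\frac{2f(a)-f(a+se_j)-f(a-se_j)}s+2sP(c+2L).
\]
If $\sigma=1$, the first term is at most $2(f(a)-f_*)/s\le2s$. If
$\sigma=-1$, it is $O(s^\alpha)$ uniformly in $a$, by (A4). Multiplying by
$\sigma$ and truncating the endpoints at $\pm L$ gives the bracket.
\end{proof}

A first consequence is differentiability at minimizers, which on manifolds
was proved in \cite{LH}.

\begin{lemma}\label{lem:diff}
Let $a\in V_0$. Then $\rho_q$ is differentiable at $a$ for $P$-almost every
$q$, and $PT^{0\pm}_{a,j}=0$ for every $j$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:bracket} gives $P|T^{0+}_{a,j}-T^{0-}_{a,j}|\le C_1s^\alpha$
for all small $s$. Hence all partial derivatives of $\psi_q$ exist at $a$ for
almost every $q$. For a convex function this implies differentiability
\cite[Theorem~25.2]{Rock}. Since $a$ minimizes $f$, dominated convergence
gives $PT^{0-}_{a,j}\le0\le PT^{0+}_{a,j}$, and the two expectations are
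equal.
\end{proof}

Let $S_n$ be the set of points of $V$ that minimize $f_n$ over $B_r(0)$, and
put
\[
t_n\coloneqq s_0n^{-1/\alpha},\qquad
Z_n\coloneqq\sup_{y,y'\in B_r(0)}
\bigl|\G_n\bigl(\rho_\cdot(y)-\rho_\cdot(y')\bigr)\bigr| .
\]

\begin{lemma}\label{lem:trap}
There is a constant $C_2$ such that every $x\in S_n$ and
$g\in\partial f(x)$ satisfy
\begin{equation}\label{eq:excess}
f(x)\le f_*+Z_n/\sqrt n
\end{equation}
and, for every $j$,
\begin{equation}\label{eq:trap}
-\G_nT^{t_n}_{x,j}-\frac{C_2}{\sqrt n}
\le\sqrt n\,\langle g,e_j\rangle
\le-\G_nT^{-t_n}_{x,j}+\frac{C_2}{\sqrt n}.
\end{equation}
\end{lemma}

\begin{proof}
For $y\in B_r(0)$ we have $f(x)-f(y)\le f_n(x)-f_n(y)+Z_n/\sqrt n$ and
$f_n(x)\le f_n(y)$. This proves \eqref{eq:excess}. Next, semiconcavity (if
$\sigma=1$) or (A4) (if $\sigma=-1$) gives
\[
f(x+te_j)-f(x)\le t\langle g,e_j\rangle+C_2|t|^{1+\alpha},\qquad|t|\le s_0 .
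\]
Taking $t=\pm t_n$ and using $t_n^\alpha\le1/n$, we obtain
\[
PT^{t_n}_{x,j}-C_2/n\le\langle g,e_j\rangle\le PT^{-t_n}_{x,j}+C_2/n .
\]
Minimality of $f_n(x)$ gives $P_nT^{-t_n}_{x,j}\le0\le P_nT^{t_n}_{x,j}$.
Combining these inequalities proves \eqref{eq:trap}.
\end{proof}

\section{Asymptotic equicontinuity on sublevel sets}\label{sec:equi}

We first count the brackets needed for the quotients in \eqref{eq:trap} when
$x$ ranges over a sublevel set. We then use the tail condition to pass from
$L^1(P)$ to $L^2(P)$, and finally we evaluate at the sample mean. The letter
$C$ denotes constants, independent of $n$, that may change between
occurrences.

\subsection{Bracketing entropy}

Let $N_{[]}(\eps,\cF)$ be the least number of sets $\{\ell\le h\le u\}$ with
$\|u-\ell\|_{L^2(P)}<\eps$ that cover a class $\cF$. Write
\[
I(\gamma,\cF)\coloneqq\int_0^\gamma\sqrt{1+\log N_{[]}(\eps,\cF)}\,d\eps,
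\qquad
\|\G_n\|_\cF\coloneqq\sup_{h\in\cF}|\G_nh| .
\]
Suprema over empty sets are zero. We use the following maximal inequalities
\cite[Lemma~19.34 and Corollary~19.35]{vdV}.

\begin{theorem}\label{thm:maximal}
There is a universal constant $K$ such that, for every class $\cF$ of
measurable functions with envelope $H\in L^2(P)$,
\begin{equation}\label{eq:max1}
\E^*\|\G_n\|_\cF\le K\,I\bigl(\|H\|_{L^2(P)},\cF\bigr).
\end{equation}
If also $\|h\|_{L^2(P)}<\gamma$ for all $h\in\cF$, and
$b=\gamma/\sqrt{1+\log N_{[]}(\gamma,\cF)}$, then
\begin{equation}\label{eq:max2}
\E^*\|\G_n\|_\cF\le K\,I(\gamma,\cF)
+K\sqrt n\,P\bigl(H\one_{\{H>b\sqrt n\}}\bigr).
\end{equation}
\end{theorem}

The class defining $Z_n$ has envelope $2rL$. By the Lipschitz bound, its
bracketing numbers are $O(\eps^{-2m})$. Thus \eqref{eq:max1} gives
\begin{equation}\label{eq:Z}
\E[Z_n]\le C .
\end{equation}
For $\delta\ge t_n$, define
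\[
\cT_n(\delta)\coloneqq
\{T^{\pm t_n}_{x,j}\mid x\in V_\delta,\ 1\le j\le m\}
\cup\{T^{0\pm}_{a,j}\mid a\in V_0,\ 1\le j\le m\}.
\]

\begin{lemma}\label{lem:count}
Let $0<s\le s_0$ and $\delta\ge t_n$. The number of $Cs^\alpha$-brackets
needed to cover $\cT_n(\delta)$ is at most
\[
Cs^{-2m}\quad\text{if }s\ge\delta,
\qquad\qquad
Cs^{-2m}t_n^{-m}\quad\text{if }s<\delta,
\]
where $C$ does not depend on $n$, $s$, or $\delta$.
\end{lemma}

\begin{proof}
For $0<\eps\le1$, every subset of $V$ contains an $\eps$-net of itself with
at most $C\eps^{-m}$ points. If $s\ge\delta$, then $V_\delta\subset V_s$ and
$t_n\le s$. We apply Lemma~\ref{lem:bracket} at the points of an $s^2$-net of
$V_\delta$.

If $s<\delta$, the same argument with a net of $V_0$ covers the functions
$T^{0\pm}_{a,j}$. For the remaining functions, take an $st_n$-net of
$V_\delta$. By \eqref{eq:lip}, each $T^{\pm t_n}_{x,j}$ is within $2Ls$ of
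the corresponding quotient at a net point. After truncation, this gives at
most $C(st_n)^{-m}$ brackets of width at most $4sPL\le Cs^\alpha$.
\end{proof}

\subsection{Use of the tail condition}

Put $\cT_n\coloneqq\cT_n(n^{-1/5})$ and
\[
\omega_n(w)\coloneqq
\sup\bigl\{|\G_n(h-h')|\bigm|h,h'\in\cT_n,\ P|h-h'|\le w\bigr\}.
\]

\begin{lemma}\label{lem:equi}
We have $\sup_n\E^*\|\G_n\|_{\cT_n}<\infty$ and
$\lim_{w\downarrow0}\limsup_{n\to\infty}\E^*[\omega_n(w)]=0$.
\end{lemma}

\begin{proof}
\step{1}{A bound independent of $n$}
If $s<n^{-1/5}$, then $t_n^{-1}\le s_0^{-1}s^{-5/\alpha}$. Both counts in
Lemma~\ref{lem:count} are therefore bounded by a constant times a fixed power
of $1/s$. Hence there are $A,\beta>0$ such that $\cT_n$ is covered by at most
$Aw^{-\beta}$ $w$-brackets, for all $n$ and all $w\in(0,1]$.

\step{2}{The entropy integral}
Write $\tau=\tau_{L(X)}$. If $|h|\le2L$ and $P|h|\le w$, then separating the
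set $\{L>w^{-1/2}\}$ gives
\begin{equation}\label{eq:L1L2}
Ph^2\le2\sqrt w+4\tau(w^{-1/2}).
\end{equation}
Set
\[
w_l\coloneqq\exp(-2^{l+1}),\qquad
\eps_l\coloneqq\bigl(2\exp(-2^l)+4\tau(\exp(2^l))\bigr)^{1/2}.
\]
The numbers $\eps_l$ decrease strictly to zero, and
$\sum_l2^{l/2}\eps_l<\infty$ by (A3) and \eqref{eq:series}. By
\eqref{eq:L1L2}, a $w_l$-bracket has $L^2(P)$-width at most $\eps_l$. Step~1
now gives $1+\log N_{[]}(\eps,\cT_n)\le C2^l$ for $\eps>\eps_l$.
Consequently,
\begin{equation}\label{eq:entropy}
\sup_nI(\eps_l,\cT_n)\le C\sum_{k\ge l}2^{k/2}\eps_k
\longrightarrow0\qquad(l\to\infty).
\end{equation}
The first assertion follows from \eqref{eq:max1} with $H=L$.

\step{3}{Small differences}
Let $\cF_{n,l}$ be the class of differences that defines $\omega_n(w_l)$. It
has envelope $H=2L$, and by \eqref{eq:L1L2} its members have $L^2(P)$-norm
less than $2\eps_l$. Also
$N_{[]}(2\eps,\cF_{n,l})\le N_{[]}(\eps,\cT_n)^2$. Apply \eqref{eq:max2} with
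$\gamma=2\eps_l$. For fixed $l$, the number $b$ is bounded below by some
$b_l>0$, uniformly in $n$. The last term of \eqref{eq:max2} is then at most
$Kb_l^{-1}P(H^2\one_{\{H>b_l\sqrt n\}})$, which tends to zero. Thus
\[
\limsup_{n\to\infty}\E^*[\omega_n(w_l)]\le2\sqrt2\,K\sup_nI(\eps_l,\cT_n),
\]
and \eqref{eq:entropy} completes the proof.
\end{proof}

\subsection{Evaluation at empirical minimizers}

For $\gamma>0$, let $\Delta_n(\gamma)$ be the supremum of
\[
\sqrt n\,\bigl|\langle g,e_j\rangle+P_nT^{0\pm}_{a,j}\bigr|
\]
over all $x\in S_n$, $g\in\partial f(x)$, and $a\in V_0$ with
$|x-a|\le\gamma$, over all $j$, and over both signs.

\begin{proposition}\label{prop:local}
We have $\sup\{\sqrt n\,|g|\mid x\in S_n,\ g\in\partial f(x)\}=O_\Pb(1)$.
Moreover, for every $\eps>0$,
\[
\lim_{\gamma\downarrow0}\limsup_{n\to\infty}
\Pb^*\bigl(\Delta_n(\gamma)>\eps\bigr)=0 .
\]
\end{proposition}

\begin{proof}
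By \eqref{eq:Z}, the event $E_n=\{Z_n\le n^{1/10}\}$ has probability tending
to one. On $E_n$, \eqref{eq:excess} gives $S_n\subset V_{n^{-1/5}}$, so the
quotients in \eqref{eq:trap} belong to $\cT_n$. The first assertion follows
from Lemma~\ref{lem:equi}.

Now let $t_n\le\sqrt\gamma\le s_0$, and let $x,a$ be as in the definition of
$\Delta_n(\gamma)$. Lemma~\ref{lem:bracket} with $s=\sqrt\gamma$ places the
four functions $T^{\pm t_n}_{x,j}$ and $T^{0\pm}_{a,j}$ in one
$C_1\gamma^{\alpha/2}$-bracket. Lemma~\ref{lem:diff} gives
$\sqrt nP_nT^{0\pm}_{a,j}=\G_nT^{0\pm}_{a,j}$. Hence \eqref{eq:trap} yields
\[
\Delta_n(\gamma)\le\omega_n(C_1\gamma^{\alpha/2})+C_2/\sqrt n
\qquad\text{on }E_n .
\]
Lemma~\ref{lem:equi} and Markov's inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (A1) and (A2), we have $0\in V_0$. Lemma~\ref{lem:diff} shows that
$\nabla\rho_X(0)$ exists almost surely and is centered. Its norm is at most
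$L(X)$, and its coordinates are $T^{0+}_{0,j}(X)$. For each $\gamma>0$, we
have $x_n\in S_n$ and $|x_n|\le\gamma$ with probability tending to one. On
this event, the left side of \eqref{eq:main} is almost surely at most
$\sqrt m\,\Delta_n(\gamma)$. Proposition~\ref{prop:local} proves
\eqref{eq:main}, and the central limit theorem for the vectors
$\nabla\rho_{X_i}(0)$ gives the Gaussian limit.
\end{proof}

\section{Proof of the scaling limit}\label{sec:scaling}

The following argument is due to Nakabayashi \cite{Nak}. We give it in order
to show that it does not need continuity of $G$.

\begin{proof}[Proof of Corollary~\ref{cor:scaling}]
The matrices $D_n=A_{n+1}A_n^{-1}$ are bounded in norm by some $D\ge1$.
Otherwise, along a subsequence, there would be $y_n\to0$ such that $D_ny_n$
tends to a unit vector $v$. The identity
$\Lambda_{n+1}(D_ny_n)=\sqrt{1+1/n}\,\Lambda_n(y_n)$ would then give
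$\Lambda(v)=\Lambda(0)$, which is impossible.

Fix $u>0$. Since $\Lambda$ is proper, we can choose $R>0$ and $n_0$ such that
$|\Lambda_k(y)|>u$ whenever $k\ge n_0$ and $R\le|y|\le DR$. Suppose that
$x\in V$, $n>n_0$, and $|A_{n_0}x|<R\le|A_nx|$. The first $k>n_0$ with
$|A_kx|\ge R$ satisfies $k\le n$ and $|A_kx|\le DR$. Thus
$\sqrt n\,|G(x)|\ge|\Lambda_k(A_kx)|>u$. It follows that
\[
\Pb(|A_nx_n|\ge R)\le\Pb(|A_{n_0}x_n|\ge R)+\Pb(\sqrt n\,|G(x_n)|>u).
\]
By consistency and Theorem~\ref{thm:main}, $A_nx_n$ is tight. Locally uniform
convergence now gives $\Lambda(A_nx_n)=\sqrt n\,G(x_n)+o_\Pb(1)$. This
converges in law to $\zeta$, and we apply the continuous map $\Lambda^{-1}$.
\end{proof}

\section{Riemannian manifolds}\label{sec:manifolds}

Let $M$ be a complete connected smooth Riemannian manifold without boundary,
with distance $d$. Since closed bounded sets are compact, the set
$\mathcal M$ of population means is nonempty and compact. Almost surely, each
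neighborhood of $\mathcal M$ eventually contains all sample means
\cite[Theorems~2.1 and~2.3]{BP03}. We do not assume that $\mathcal M$ is a
single point.

\subsection{Semiconcavity in normal charts}

By a normal chart we mean the inverse $\phi$ of $\exp_{p_0}|_{B_r(0)}$, where
$p_0\in M$ and $0<r<\operatorname{inj}(p_0)$. Let $\operatorname{Log}_p(q)$
be the set of initial velocities of minimizing geodesics $[0,1]\to M$ from
$p$ to $q$. The following estimates are known; see \cite[Lemma~3.1]{LH} and
\cite{Nak}.

\begin{lemma}\label{lem:chart}
In a normal chart, the Lipschitz and convexity conditions of \textup{(A3)}
hold with $\sigma=1$ and $c(q)=L(q)=C(1+d(o,q))$, where $C$ depends only on
the chart and on $o$. If $v\in\operatorname{Log}_p(q)$, then $-v$ is a
supergradient of $\frac12d(\cdot,q)^2$ at $p$.
\end{lemma}

\begin{proof}
The Lipschitz bound follows from the triangle inequality. Choose $\iota>0$
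such that the injectivity radius exceeds $2\iota$ on the closure of the chart
domain. Fix $p$ in this domain and $v\in\operatorname{Log}_p(q)$. If
$d(p,q)\le\iota$, put $h=\frac12d(\cdot,q)^2$. Otherwise put
$z=\exp_p(\iota v/|v|)$ and $h=\frac12(d(\cdot,z)+d(z,q))^2$.

In both cases $h$ is smooth near $p$, touches $\frac12d(\cdot,q)^2$ from
above at $p$, and has gradient $-v$ there. By compactness, its coordinate
Hessian at $p$ is less than $C(1+d(o,q))$ times the identity. Thus $\psi_q$
is touched from below at every point by a smooth function with positive
definite Hessian. On a segment, $\psi_q$ minus an affine function therefore
has no interior maximum. Hence $\psi_q$ is convex.
\end{proof}

\subsection{The representation without uniqueness}

\begin{theorem}\label{thm:manifold}
Assume only that $J(d(o,X))<\infty$. Let $\mu_n$ be a sample mean, let
$\pi_n$ be a point of $\mathcal M$ nearest to $\mu_n$, and let $\Pi_n$ be
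parallel transport along a minimizing geodesic from $\mu_n$ to $\pi_n$. For
any choices $g_n\in\partial F(\mu_n)$ and
$v_{n,i}\in\operatorname{Log}_{\pi_n}(X_i)$, we have
$\sqrt n\,|g_n|=O_\Pb(1)$ and
\begin{equation}\label{eq:manifold}
\Bigl|\sqrt n\,\Pi_ng_n-\frac1{\sqrt n}\sum_{i=1}^nv_{n,i}\Bigr|=o_\Pb(1).
\end{equation}
If $\mathcal M=\{\mu\}$, then $\operatorname{Log}_\mu(X)$ almost surely
consists of one vector $\log_\mu(X)$, and for measurable choices
\[
\sqrt n\,\Pi_ng_n\xrightarrow{d}
\mathcal N\bigl(0,\operatorname{Cov}(\log_\mu(X))\bigr).
\]
\end{theorem}

\begin{proof}
Cover $\mathcal M$ by finitely many sets $\phi^{-1}(V)$, where each $\phi$ is
a normal chart centered at a point of $\mathcal M$. By Lemma~\ref{lem:chart}
and Remark~\ref{rem:assumptions}(iii), (A3) holds in each chart with
$\sigma=1$. In each chart, $f_*=\min F$, and $V_0$ consists of the
coordinates of the population means in $\phi^{-1}(V)$.

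Since $d(\mu_n,\pi_n)\to0$, with probability tending to one both points lie
in the same member of the cover. Their coordinates $x$ and $a$ then satisfy
$x\in S_n$, $a\in V_0$, and $|x-a|=o_\Pb(1)$. Regard tangent vectors as
covectors. By Lemma~\ref{lem:chart}, the $j$th component of $-v_{n,i}$ lies
between $T^{0+}_{a,j}(X_i)$ and $T^{0-}_{a,j}(X_i)$.

Apply Proposition~\ref{prop:local} in each of the finitely many charts. It
shows that $\sqrt n\,|g_n|=O_\Pb(1)$, and that the components of
$\sqrt n\,g_n$ and $n^{-1/2}\sum_iv_{n,i}$ differ by $o_\Pb(1)$. Parallel
transport acts on components by a matrix $I+O(d(\mu_n,\pi_n))$, so
\eqref{eq:manifold} follows.

If $\mathcal M=\{\mu\}$, Lemmas~\ref{lem:diff} and~\ref{lem:chart} show that
$\operatorname{Log}_\mu(X)=\{-\nabla\rho_X(0)\}$ almost surely. This vector
is centered and square integrable, which gives the last assertion.
\end{proof}

\subsection{A distribution-free bound on compact manifolds}

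\begin{theorem}\label{thm:compact}
Suppose that $M$ is compact. There is a constant $C_M$, depending only on the
Riemannian manifold $M$, such that for every law $P$, every $n\ge1$, and
every $u\ge1$,
\[
\Pb^*\Bigl(\,\sup_{p\in\operatorname{argmin}F_n}\ \sup_{g\in\partial F(p)}|g|
>\frac{C_Mu}{\sqrt n}\Bigr)\le C_Me^{-u^2}.
\]
\end{theorem}

\begin{proof}
Cover $M$ by finitely many sets $\phi^{-1}(V)$ from normal charts chosen
independently of $P$. It suffices to bound the supergradients at the points
of $S_n$ in one chart. We have $\sigma=\alpha=1$, and $c$ and $L$ can be
taken constant. The constants in Lemmas~\ref{lem:bracket}, \ref{lem:trap},
and~\ref{lem:count} and in \eqref{eq:Z} then depend only on $m,r,c,L$.

For a class $\cF$ bounded by a constant $B$, the bounded differences
inequality \cite{McD} gives
\begin{equation}\label{eq:mcd}
\Pb\bigl(\|\G_n\|_\cF>\E\|\G_n\|_\cF+\sqrt2\,Bu\bigr)\le e^{-u^2}.
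\end{equation}
The classes used below depend continuously on a Euclidean parameter, so their
suprema are measurable. By \eqref{eq:Z} and \eqref{eq:mcd}, there is
$C_3\ge1$ such that $Z_n\le C_3u$ with probability at least $1-e^{-u^2}$. On
this event, \eqref{eq:excess} gives $S_n\subset V_\delta$, where
$\delta\coloneqq(C_3u)^{1/2}n^{-1/4}\ge t_n$.

Let $\cF=\{T^{\pm t_n}_{x,j}\mid x\in V_\delta,\ 1\le j\le m\}$. A
$w$-bracket has $L^2(P)$-width at most $\sqrt{2Lw}$. Lemma~\ref{lem:count}
therefore gives
\[
\log N_{[]}(\eps,\cF)\le C\log(2+1/\eps)+C\one_{\{\eps\le C\sqrt\delta\}}\log n,
\qquad0<\eps\le L .
\]
By \eqref{eq:max1}, $\E\|\G_n\|_\cF\le C(1+\sqrt{\delta\log n})\le Cu$. A
second use of \eqref{eq:mcd} shows that $\|\G_n\|_\cF\le Cu$ with probability
at least $1-e^{-u^2}$. The theorem now follows from \eqref{eq:trap}.
\end{proof}

\section{Examples}\label{sec:examples}

The first example has a nonstandard limit law, although its Fr\'echet
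function is nowhere $C^1$. The second proves Theorem~\ref{thm:sharp}.

\subsection{An anisotropic limit without smoothness}

Nakabayashi \cite{Nak} constructed a law $P_0$ on the hexagonal flat torus
with the following properties. Its unique mean is $0$, it has an atom of mass
$2/3$ at $0$, and its Fr\'echet function $F_0$ is $C^2$ near $0$. With
$A_n=\operatorname{diag}(n^{1/2},n^{1/4})$, the maps
$\sqrt n\,\nabla F_0\circ A_n^{-1}$ converge locally uniformly to the
homeomorphism
\[
\Lambda(u,v)=\bigl(2u/3+\sqrt3\,v^2/6,\ v|v|\bigr).
\]
We perturb this law so that it has the nowhere smooth behavior exhibited in
\cite{LH}.

\begin{example}
There is a law on this torus with unique mean $0$ whose Fr\'echet function
fails to be differentiable on a dense set, and for which
$A_nx_n\xrightarrow{d}\Lambda^{-1}(\zeta)$ with
$\zeta\sim\mathcal N(0,\operatorname{Cov}(\log_0X))$.
\end{example}

\begin{proof}
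Choose a dense sequence $q_k$ outside the cut locus of $0$, and put
\[
H_k\coloneqq\tfrac14d(\cdot,q_k)^2+\tfrac14d(\cdot,-q_k)^2
-\tfrac12d(\cdot,0)^2-\tfrac12d(0,q_k)^2 .
\]
This function is Lipschitz, and it vanishes near $0$ by the parallelogram
law. Hence there is $K_k\ge1$ such that $|H_k|\le K_k(F_0-F_0(0))$
everywhere and $H_k$ is $K_ks^3$-Lipschitz on the ball of radius $s$ about
$0$, for every $s>0$. Choose $p_k>0$ with $\sum_kp_kK_k\le1/2$, and set
\[
P\coloneqq P_0+\sum_kp_k
\bigl(\tfrac12\delta_{q_k}+\tfrac12\delta_{-q_k}-\delta_0\bigr).
\]
Up to a constant, $F=F_0+\sum_kp_kH_k$. Thus $F-F(0)\ge\frac12(F_0-F_0(0))$,
and $0$ is the unique mean. For $x$ near $0$, every $g\in\partial F(x)$
satisfies $|g-\nabla F_0(x)|\le|x|^3$. Since $\sqrt n\,\|A_n^{-1}\|^3\to0$,
Corollary~\ref{cor:scaling} gives the limit.

Let $w$ be half of a shortest nonzero lattice vector. At $q_k+w$, the
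function $d(\cdot,q_k)^2$ has at least two supergradients, and the rest of
$F$ has at least one. Hence $F$ is not differentiable at any of these points.
\end{proof}

\subsection{Divergence beyond the tail condition}

We construct a manifold that contains a Euclidean ball of $\mathbb C^2$. Near
the mean, the distance to each observation equals the Euclidean distance to a
curve $\theta\mapsto R(e^{\ii\theta},be^{\ii N\theta})$. The Fr\'echet
function is then almost constant on an arc through the mean. Along this arc,
the transverse gradient of $F_n$ is a lacunary random Fourier series, and the
sample mean moves to a place where the series is large. The device used in
Step~3, which turns the boundary of an embedded ball into a distance sphere,
goes back to Weinstein \cite{Wein}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\step{1}{A law on labels}
Put $w_k=\Pb(2\cdot16^k\le Y<2\cdot16^{k+1})$ and $a_k=16^{2k}w_k$. Then
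$\sum_ka_k<\infty$. Since $Y$ is unbounded, infinitely many $w_k$ are
positive. We will choose integers $k_0>k_*\ge1$ with $w_{k_*}>0$. Let $X$ be
a random label, where the labels $q$, their parameters $(R_q,b_q,N_q)$, and
their probabilities are as follows.
\begin{itemize}[leftmargin=*]
\item The label $*$ has parameters $(16^{k_*},0,0)$ and probability
$w_{k_*}$.
\item The labels $(k,j,\pm)$, with $k\ge k_0$ and $1\le j\le k$, are called
triples. Number them $\nu=1,2,\dots$ with $k$ nondecreasing, so that
$\nu\le2k^2$. Their parameters are
$(16^k,\pm(\frac12+\frac1{2\nu}),4^j)$. The two triples $(k,j,\pm)$ share the
probability $w_k/k$ in the proportion that gives $b$ conditional mean zero.
\item The label $o$ has parameters $(0,0,0)$ and the remaining probability.
\end{itemize}
Write $(R,b,N)$ and $(R_i,b_i,N_i)$ for the parameters of $X$ and $X_i$. Set
$r_q=R_q(1+b_q^2)^{1/2}\le2R_q$ and $\lambda=\E[R]$. By construction,
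$\Pb(r_X>t)\le\Pb(Y>t)$ for $t\ge0$, and
\begin{equation}\label{eq:centered}
\E[Rb\,e^{\ii N\theta}]=0,\qquad\theta\in\R .
\end{equation}
For distinct labels $q,q'\ne o$, let
$\vartheta_{qq'}=\bigl|\arctan|b_q|-\arctan|b_{q'}|\bigr|$. This is at least
$\arctan\frac12$ if one label is $*$. For two triples whose smaller first
entry is $k$, it is at least $1/(32k^4)$. Also
$\E[RN^2]\le\sum_{k\ge k_0}a_k$ and $\lambda\ge16^{k_*}w_{k_*}$. Taking first
$k_*$ and then $k_0$ large, we can therefore arrange that
\begin{equation}\label{eq:choices}
\lambda\le\E[r_X]<\frac12,\qquad
\min\{R_q,R_{q'}\}\sin^2\frac{\vartheta_{qq'}}2\ge5,\qquad
\E[RN^2]\le\frac\lambda8 .
\end{equation}

\step{2}{The lacunary series}
Define
\[
W_n(\theta)\coloneqq\frac1{\sqrt n}\sum_{i=1}^nR_ib_ie^{\ii N_i\theta}
=\sum_{j\ge1}\xi_{n,j}e^{\ii4^j\theta},
\qquad
\xi_{n,j}\coloneqq\frac1{\sqrt n}\sum_{i=1}^nR_ib_i\one_{\{N_i=4^j\}} .
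\]
We show that there is a nonincreasing sequence $\delta_n\to0$ in $(0,1]$ with
\begin{equation}\label{eq:Xi}
\Xi_n\coloneqq\max_{|\theta|\le\delta_n}|W_n(\theta)|\longrightarrow\infty
\qquad\text{in probability.}
\end{equation}

Any finitely many of the $\xi_{n,j}$ converge jointly to independent centered
Gaussian variables $\xi_j$, with variances
\[
s_j^2=\E\bigl[R^2b^2\one_{\{N=4^j\}}\bigr]
\ge\frac14\sum_{k\ge\max\{j,k_0\}}\frac{a_k}k .
\]
Let $B_l=\sum_{2^l\le k<2^{l+1}}a_k$. If $2^l\ge k_0$ and $2^{l-1}<j\le2^l$,
then $s_j^2\ge2^{-l-3}B_l$. On the other hand,
$\tau_Y(\exp(2^{l+2}))\le32^2\sum_{l'\ge l}B_{l'}$. Subadditivity of the
square root gives
\[
\sum_l2^{l/2}\sqrt{\tau_Y(\exp(2^{l+2}))}
\le C\sum_l2^{l/2}\sqrt{B_l}\le C\Bigl(1+\sum_js_j\Bigr).
\]
By \eqref{eq:series}, $\sum_js_j=\infty$. Since $\sum_js_j^2<\infty$, the
series $\sum_j(|\xi_j|-\E|\xi_j|)$ converges almost surely. Hence
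$\sum_j|\xi_j|=\infty$ almost surely.

We next use the classical nested interval argument for lacunary series. For
either sign, a closed interval of length $\frac{8\pi}3\,4^{-j}$ contains a
closed interval of length $\frac{8\pi}3\,4^{-j-1}$ on which
$\pm\cos(4^j\theta)\ge\frac12$. Given $\delta>0$, choose $j_0$ with
$\frac{8\pi}3\,4^{-j_0}\le2\delta$. Following the signs of the $\xi_{n,j}$
for $j\ge j_0$, we obtain
\[
\max_{|\theta|\le\delta}|W_n(\theta)|
\ge\frac12\sum_{j\ge j_0}|\xi_{n,j}|-\sum_{j<j_0}|\xi_{n,j}| .
\]
The right side tends to infinity in probability for each fixed $\delta$.
Letting $\delta_n$ decrease slowly enough proves \eqref{eq:Xi}.

Now fix a smooth $2\pi$-periodic function $\kappa\colon\R\to[0,\frac12]$ that
vanishes exactly on $2\pi\mathbb Z$ and satisfies
\begin{equation}\label{eq:kappa}
\kappa(\theta)\le1/n\qquad\text{for }|\theta|\le\delta_n .
\end{equation}
For instance, take $\kappa=\sum_n\kappa_n$, where $\kappa_n\ge0$ is smooth
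and periodic, vanishes exactly on $[-\delta_n,\delta_n]+2\pi\mathbb Z$, and
has $C^n$-norm at most $2^{-n-1}$. This function will make the mean unique.

\step{3}{The manifold}
In $\mathbb C^2=\R^4$, define
\[
z_q(\theta)\coloneqq R_q\bigl(e^{\ii\theta},b_qe^{\ii N_q\theta}\bigr)
\quad(q\ne*),\qquad
z_*(\theta)\coloneqq\bigl((R_*+\kappa(\theta))e^{\ii\theta},0\bigr).
\]
Let $D_q(x)=\min_\theta|x-z_q(\theta)|$. A minimizing $\theta\in[-\pi,\pi]$
is called a \emph{nearest parameter} for $(x,q)$. We construct a manifold $M$
that contains the Euclidean ball $\{|x|\le1\}$ and a point for each label,
with $o$ the origin, such that for $|x|\le1$
\begin{equation}\label{eq:realize}
d(x,q)\ge D_q(x),\quad
\text{with equality if a nearest parameter lies in $[-1,1]$.}
\end{equation}

For $q\ne o$, the curve $z_q$ is smooth, closed, and embedded. Choose
$\epsilon_q\in(0,\frac12]$ such that its normal discs of radius
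$2\epsilon_q$ form a tubular neighborhood. Let $\chi\colon[-2,2]\to[0,1]$ be
smooth and concave, equal to $1$ on $[-1,1]$, and zero at $\pm2$. Set
\[
\Omega_q\coloneqq\bigl\{z_q(\theta)+\eta\bigm|
|\theta|\le2,\ \eta\perp z_q'(\theta),\ |\eta|^2\le\epsilon_q^2\chi(\theta)\bigr\}.
\]
In an orthonormal trivialization of the normal bundle, this is a convex body
with smooth boundary. Thus $\partial\Omega_q$ is diffeomorphic to $S^3$. The
norm of each point of $\Omega_q$ is within $1$ of $r_q$, so the family is
locally finite.

If $z,z'$ lie on the curves of distinct labels $q,q'\ne o$, then
$\langle z,z'\rangle\le|z||z'|\cos\vartheta_{qq'}$. Hence
\[
|z-z'|^2-(|z|-|z'|)^2\ge4|z||z'|\sin^2(\vartheta_{qq'}/2).
\]
Since $|z-z'|+\bigl||z|-|z'|\bigr|\le2\max\{|z|,|z'|\}$, condition
\eqref{eq:choices} gives $|z-z'|\ge\bigl||z|-|z'|\bigr|+10$. The Euclidean
distance between $\Omega_q$ and $\Omega_{q'}$ is therefore at least
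$|r_q-r_{q'}|+5$.

In an inner collar of $\partial\Omega_q$, the Euclidean metric has the form
$dt^2+\mathfrak g_t$. Here $\epsilon_q-t$ is the distance to the boundary,
and the $\mathfrak g_t$ are metrics on $S^3$. After shrinking the collar,
extend $\mathfrak g_t$ smoothly to $0<t\le\epsilon_q$ so that it is $t^2$
times the round metric for small $t$. Replace $\Omega_q$ by
$(0,\epsilon_q]\times S^3$ with the metric $dt^2+\mathfrak g_t$, completed by
one point at $t=0$. We call this point $q$, and we keep the name $\Omega_q$
for the new ball. Doing this for every $q\ne o$ gives a smooth connected
Riemannian manifold $M$. Each point of $\partial\Omega_q$ is joined to $q$ by
a path of length $\epsilon_q$, and by no shorter path.

Consider a path that starts at $x$, with $|x|\le1$, and visits
$\Omega_{q_1},\dots,\Omega_{q_l}$ in turn, where consecutive labels are
distinct. The part of the path outside these balls has length at least
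\begin{equation}\label{eq:length}
r_{q_1}-2+\sum_{i=1}^{l-1}\bigl(|r_{q_{i+1}}-r_{q_i}|+5\bigr)
\ge r_{q_l}-2+5(l-1).
\end{equation}
Paths of bounded length from $o$ can thus reach only finitely many of the
balls. They stay in a compact set, so $M$ is complete.

Assertion \eqref{eq:realize} is clear for $q=o$. For $q\ne o$, note that
$D_q(x)\le r_q+1$. By \eqref{eq:length}, a path from $x$ to $q$ that meets
another ball before $\Omega_q$ has length at least $r_q+3$. Every other path
has length at least $(D_q(x)-\epsilon_q)+\epsilon_q$. This proves the
inequality in \eqref{eq:realize}. If $\theta\in[-1,1]$ is a nearest
parameter, the Euclidean segment from $x$ to $z_q(\theta)$ is normal to the
curve. It first meets $\Omega_q$ after length $D_q(x)-\epsilon_q$, and by
\eqref{eq:length} it meets no other ball before then. Continuing radially to
$q$ proves equality.

We now regard $X$ as a random point of $M$. Since $0$ is a nearest parameter
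for $(o,q)$, we have $d(o,X)=r_X$. This gives the required tail bound.

\step{4}{The population mean}
We show that $\mu\coloneqq(\lambda,0)$ is the unique minimizer of $F$. If $p$
lies outside the Euclidean unit ball, then $d(o,p)\ge1$, and
\eqref{eq:choices} gives
\[
F(p)-F(o)\ge\tfrac12d(o,p)^2-d(o,p)\,\E[r_X]>0 .
\]
So let $|x|\le1$, choose nearest parameters $\theta_q$, and put
$Z=R(e^{\ii\theta_X},be^{\ii N\theta_X})$. Then $|Z|=r_X$ and
$D_X(x)\ge|x-Z|$. The inequality is strict on $\{X=*\}$ unless $\theta_*=0$.

Write $\E[Z]=(\varrho e^{\ii\omega},v')$ with $\varrho\ge0$, and let
$h=|e^{\ii\theta_X}-e^{\ii\omega}|$. Then
$\varrho=\lambda-\frac12\E[Rh^2]$. Since
$|e^{\ii N\theta_X}-e^{\ii N\omega}|\le Nh$, formulas \eqref{eq:centered} and
\eqref{eq:choices} give
\[
|v'|^2\le\E[RNh]^2\le\E[RN^2]\,\E[Rh^2]\le\frac\lambda4(\lambda-\varrho).
\]
Thus $|\E[Z]|^2\le\lambda\varrho+\frac\lambda4(\lambda-\varrho)\le\lambda^2$,
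with equality only if $Rh=0$ almost surely. By \eqref{eq:realize},
\[
2F(x)\ge\E\bigl[|x-Z|^2\bigr]
=|x-\E[Z]|^2+\E[r_X^2]-|\E[Z]|^2\ge\E[r_X^2]-\lambda^2 .
\]
Equality forces $e^{\ii\omega}=e^{\ii\theta_*}=1$ and $x=\E[Z]=\mu$.
Conversely, $0$ is the only nearest parameter for $(\mu,q)$ when $q\ne o$, so
equality holds at $\mu$.

\step{5}{Supergradients near the mean}
We find an open neighborhood $U$ of $\mu$ on which $d(\cdot,q)=D_q$ for all
$q$, and such that
\begin{equation}\label{eq:slope}
|g|\ge|v|/2\qquad\text{for }x=(y,v)\in U,\ g\in\partial F(x).
\end{equation}

Let $|y|>\lambda/2$, let $q$ be a triple, and let $\theta$ be a nearest
parameter for $(x,q)$. Put $h=\bigl|e^{\ii\theta}-y/|y|\bigr|$. Since $|z_q|$
is constant, $\theta$ maximizes $\langle x,z_q(\theta)\rangle$. Comparison
with the parameter $\arg y$ gives
\begin{equation}\label{eq:nearest}
\tfrac12|y|h^2\le|v|\min\{2,N_qh\}.
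\end{equation}
Thus, when $x$ is close to $\mu$, all nearest parameters of all triples lie
in $[-1,1]$. The same holds for the label $*$ by compactness. Choose an open
neighborhood $U\subset\{|x|<1,\ |y|>\lambda/2\}$ of $\mu$ with these
properties. By \eqref{eq:realize}, $d(\cdot,q)=D_q$ on $U$.

Let $x\in U$ with $v\ne0$, and put $e=(0,v/|v|)$. The function
$\frac12D_q^2$ is the minimum of a compact smooth family. Its one-sided
derivative at $x$ along $e$ is therefore $\langle x-z_q(\theta_q),e\rangle$
for a suitable nearest parameter $\theta_q$. For triples, \eqref{eq:nearest}
gives $h\le4N_q|v|/\lambda$, and for the other labels $b_q=0$. Dominated
convergence and \eqref{eq:centered} now show that every $g\in\partial F(x)$
satisfies
\begin{align*}
\langle g,e\rangle\ge\E\bigl[\langle x-z_X(\theta_X),e\rangle\bigr]
&\ge|v|-\bigl|\E\bigl[Rb\,(e^{\ii N\theta_X}-e^{\ii N\arg y})\bigr]\bigr|\\
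&\ge|v|-\frac{4|v|}\lambda\,\E[RN^2]\ge\frac{|v|}2 .
\end{align*}
This proves \eqref{eq:slope}.

\step{6}{The sample mean}
Let $\bar R=n^{-1}\sum_iR_i$, let $\hat\theta$ attain the maximum in
\eqref{eq:Xi}, and set
\[
p_n\coloneqq\bigl(\bar Re^{\ii\hat\theta},\,W_n(\hat\theta)/\sqrt n\bigr),
\qquad
\Gamma_n\coloneqq\frac1n\sum_{i=1}^n\bigl((R_i-\bar R)^2+R_i^2b_i^2\bigr).
\]
For each $j$, the quantity $n^{-1/2}\E|\xi_{n,j}|$ tends to zero and is at
most $\E[R\one_{\{N=4^j\}}]$, which is summable in $j$. Hence
$\sup_\theta|W_n(\theta)|/\sqrt n\to0$ and $p_n\to\mu$ in probability. By
consistency, both $p_n$ and $\mu_n$ lie in $U$ with probability tending to
one. We work on this event and write $\mu_n=(y_n,v_n)$.

The second component of $p_n$ is the average of the second components of the
points $z_{X_i}(\hat\theta)$. Using \eqref{eq:kappa}, we obtain
\begin{equation}\label{eq:upper}
2F_n(p_n)\le\frac1n\sum_{i=1}^n|p_n-z_{X_i}(\hat\theta)|^2
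\le\Gamma_n-\frac{\Xi_n^2}n+\frac{2R_*+1}n .
\end{equation}
Next let $\theta_i$ be a nearest parameter for $(\mu_n,X_i)$. The function
$x\mapsto n^{-1}\sum_i|x-z_{X_i}(\theta_i)|^2$ is at least $2F_n$ on $U$,
with equality at $\mu_n$. It therefore has a local minimum at $\mu_n$, so
$\mu_n$ is the average of the points $z_{X_i}(\theta_i)$. Consequently, the
second components contribute exactly $n^{-1}\sum_iR_i^2b_i^2-|v_n|^2$ to
$2F_n(\mu_n)$. Since $|y_n|\le R_*$ and $\kappa\ge0$, the first components
contribute at least
$n^{-1}\sum_i(R_i-|y_n|)^2\ge n^{-1}\sum_i(R_i-\bar R)^2$. Thus
\[
2F_n(\mu_n)\ge\Gamma_n-|v_n|^2 .
\]
As $F_n(\mu_n)\le F_n(p_n)$, comparison with \eqref{eq:upper} gives
$n|v_n|^2\ge\Xi_n^2-2R_*-1$. The theorem follows from \eqref{eq:Xi} and
\eqref{eq:slope}.
\end{proof}

\end{document}
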